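\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\pp}{\mathbb P}
\newcommand{\af}{\mathbb A}
\newcommand{\qq}{\mathbb Q}
\newcommand{\ff}{\mathbb F}
\newcommand{\oo}{\mathcal O}
\newcommand{\mm}{\mathfrak m}

\newtheorem*{main}{Theorem 1}
\newtheorem*{maincor}{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}

\title{The Severi existence problem over arbitrary fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for every $d\geq1$ and $0\leq g\leq (d-1)(d-2)/2$ there is a geometrically irreducible nodal plane curve of degree $d$ and genus $g$ defined over $\qq$. The same holds over $\ff_p$, except for at most finitely many triples $(p,d,g)$.
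\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

A classical theorem of Severi \cite{Sev} says that irreducible complex plane curves of degree $d$ with only nodes as singularities exist in every geometric genus $g$ from $0$ to $(d-1)(d-2)/2$. These curves form the Severi variety $V_{d,g}$. Its irreducibility was proved by Harris \cite{Ha}, and in arbitrary characteristic by Christ, He and Tyomkin \cite{CHT}.

Severi obtains the curves by smoothing some of the nodes of a more singular curve. This uses the implicit function theorem, and it gives no curve over $\qq$ or over a given finite field. Nor can the nodes be placed at will: there are up to about $d^2/2$ of them, each imposes three conditions, and the equation has only about $d^2/2$ coefficients.

We study the existence problem over a prescribed field $k$. Write $V_{d,g}(k)$ for the set of geometrically integral curves of degree $d$ and geometric genus $g$ in $\pp^2_k$ whose singular points over $\bar k$ are all nodes. Such a curve has $\delta=(d-1)(d-2)/2-g$ nodes. We always assume $g\geq0$ and $\delta\geq0$. Our result is

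\begin{main}
There is an absolute constant $N$ such that $V_{d,g}(k)\neq\varnothing$ whenever $\operatorname{char}k=0$, or $\operatorname{char}k>N$, or $d>N$.
\end{main}

The case $k=\qq$ is elementary and occupies Section 1. Most of the work goes into

\begin{thm}\label{finite}
There is an absolute constant $d_0$ such that $V_{d,g}(\ff_p)\neq\varnothing$ for all primes $p$, all $d\geq d_0$ and all $g$.
\end{thm}

The earlier results known to us cover either part of the range of genera or fields that are large in some sense. Arbarello and Cornalba \cite{AC} showed that the nodes can be general points if $3\delta\leq d(d+3)/2$ and $(d,\delta)\neq(6,9)$. This gives curves over $\qq$ for $\delta$ up to about $d^2/6$. Curves of low genus arise by projection from higher dimensions; compare Tannenbaum \cite{Ta}, whose use of nodal curves on scrolls we follow in \S1.2. Pecker \cite{Pe} gave simple constructions of real nodal curves in all genera. Over $\ff_q$, the Lang--Weil estimate and \cite{CHT} apply when $q$ is large in terms of $d$. Poonen's Bertini theorem \cite{Po} applies when $q$ and $\delta$ are fixed and $d$ is large. In Theorem \ref{finite} the bound on $d$ depends neither on the field nor on the number of nodes.

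We use three constructions. Curves of large genus are pulled back from hyperelliptic curves. Curves of intermediate genus are images of curves on a quadric. Curves of small genus are images of a fixed hyperelliptic curve. In each case the data range over an affine space, and over $\ff_p$ we remove the bad data by Poonen's closed point sieve. The sieve was applied to pairs of points by Nguyen \cite{Ng} and to fibers of a ruling by Erman and Wood \cite{EW}. For points of large degree we need a bound which is uniform in $p$ and allows conditions linking several points. We get it by interpolating along Frobenius orbits and applying B\'ezout's inequality (Lemma \ref{sieve}), in the spirit of the method of Stepanov and Bombieri \cite{Bo}.

\begin{maincor}
Every Severi variety of plane curves has a $\qq$-point, and there are only finitely many triples $(p,d,g)$ with $V_{d,g}(\ff_p)=\varnothing$.
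\end{maincor}

We have not computed $N$, and we do not decide whether any exceptional triple exists.

\section{Existence problem over the rationals}

Points are geometric unless they are called closed or rational. Throughout the paper we put
\[
m=\lfloor d/2\rfloor,\qquad m'=d-m,\qquad g_a=(a-1)(d-a-1)\quad(1\leq a\leq m).
\]
Thus $g_a$ is the arithmetic genus of a curve of bidegree $(d-a,a)$ on $\pp^1\times\pp^1$, and
\begin{equation}\label{ranges}
g_a-g_{a-1}=d-2a+1,\qquad \tfrac12(d-1)(d-2)-g_m=m(m'-1).
\end{equation}
In particular, $g>g_m-m$ is equivalent to $\delta<mm'$.

\subsection{Pull-backs of hyperelliptic curves}\label{pull}

Let $k$ be a prime field, $d\geq8$ and $\delta<mm'$. Write
\[
\delta=mj+r,\qquad 0\leq r<m,\qquad n=m'-j\geq1 .
\]
We use coordinates $(x_0:x_1:y)$ on $\pp^2$ and project from $O=(0:0:1)$ to the line with coordinate $x=x_1/x_0$. Local computations are made in the charts $x_0=1$ and $x_1=1$.

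Put $u=1$ if $d$ is even and $u=x_1$ if $d$ is odd. Choose forms $v,w,D\in k[x_0,x_1]$ as follows.
\begin{itemize}
\item If $\operatorname{char}k\neq2$, let $D$ be squarefree of degree $2n$ with $D(1,0)=1$, and put $v=x_0^n$, $w=(v^2-D)/(4u)$.
\item If $\operatorname{char}k=2$, let $v$ be squarefree of degree $n$ with $v(1,0)=1$, and put $w=x_1^nv/u$, $D=v^2$.
\end{itemize}
In both cases $D=v^2-4uw$. Let $H$ be the curve $uz^2+vz+w=0$ in the total space of $\oo_{\pp^1}(m-j)$. Since $(2uz+v)^2=D$ on $H$, the map $H\to\pp^1$ is \'etale where $D\neq0$. At a root of $D$ the equation is Eisenstein, after completing the square if $\operatorname{char}k\neq2$. Hence $H$ is smooth and geometrically irreducible, of genus $n-1$. It has the rational point $z=-w(1,0)$ over $x=0$. If $d$ is even, $H$ is complete. If $d$ is odd, it lacks one point over $x=0$, where $z$ has a simple pole.

Choose also a squarefree binary form $h$ of degree $j$ which is prime to $x_0x_1D$.

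\begin{defi}
A \emph{sheet} over a point $c\in\pp^1$ with $h(c)\neq0$ is a power series $\varphi$ at $c$ such that $u\varphi^2+vh\varphi+wh^2=0$. There are at most two sheets over $c$. They correspond, by $\varphi=hz$, to the points over $c$ at which $H\to\pp^1$ is \'etale.

Let $A\in k[x_0,x_1,y]$ be a form of degree $m$ which is monic in $y$. A point $P\neq O$ lying over $c$ is \emph{critical} for $A$ if
\begin{enumerate}
\item $h(c)\neq0$ and $A-\varphi\in\mm_P^2$ for some sheet $\varphi$ over $c$, or
\item $h(c)=0$ and $A(P)=\partial_yA(P)=0$.
\end{enumerate}
It is \emph{ordinary} if it is of type (1) and $A-\varphi=0$ has a node at $P$.
\end{defi}

\begin{lem}\label{crit}
If $A$ has exactly $r$ critical points and all of them are ordinary, then the curve
\[
X:\qquad uA^2+vhA+wh^2=0
\]
belongs to $V_{d,g}(k)$.
\end{lem}

\begin{proof}
The equation has degree $d$, and its leading term in $y$ is $uy^{2m}$. So $X$ either misses $O$ or is smooth there. As $vh\neq0$ where $u=0$, no line through $O$ is contained in $X$.

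Outside $O$, the curve $X$ is the preimage of the curve $H':\ u\zeta^2+vh\zeta+wh^2=0$ under $(x,y)\mapsto(x,\zeta)=(x,A)$. Over each root of $h$ the curve $H'$ has the single point $\zeta=0$, which is a node because $D\neq0$. There are no critical points of type (2), so this node has $m$ preimages and the map is \'etale at each of them. This gives $mj$ nodes of $X$.

Where $h\neq0$ we have $H'\cong H$. At a ramification point of $H'\to\pp^1$ the equation of $H'$ has zero $\zeta$-derivative and non-zero $x$-derivative, so $X$ is smooth over such a point. At the remaining points $X$ has the local equation $A=\varphi$ for a sheet $\varphi$. Thus $X$ has $mj+r=\delta$ nodes and no other singularities.

It remains to prove irreducibility. Since $z=A/h$ on $X$, it suffices to show that the polynomial $A-hz$ in $y$ is irreducible over $\bar k(H)$. If $d$ is odd, its constant term has a simple pole at the missing point of $H$ and its other coefficients are regular there. The Newton polygon then gives the claim.

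If $d$ is even, $A=hz$ defines a curve $X'$ in the total space of the pull-back $\mathcal L$ of $\oo(1)$ to $H$. Its only singularities are $r$ nodes. Suppose that the polynomial has monic factors of degrees $m_1,m_2\geq1$ with $m_1+m_2=m$. Their resultant is a non-zero section of $\mathcal L^{m_1m_2}$, and $\deg\mathcal L=2$. So $X'$ has at least $2m_1m_2\geq2(m-1)>r$ nodes, a contradiction.
\end{proof}

\begin{lem}\label{Qlarge}
If $d\geq8$ and $\delta<mm'$, then $V_{d,g}(\qq)\neq\varnothing$.
\end{lem}

\begin{proof}
Take $D=x_0^{2n}+x_1^{2n}$ and $h=\prod_{i=1}^j(x_1-ix_0)$. Over each of the points $c=0,\infty$ there is then a sheet $\varphi_c$ with rational coefficients. Let $L_c$ be the line through $O$ over $c$.

Write $r=r_0+r_\infty$ with $2r_c\leq m$. Choose monic polynomials $R_c(y)$ of degree $m$ with rational roots, of which $r_c$ are double and the others simple. If there is a second sheet $\psi_c$ over $c$, then $\varphi_c(c)\neq\psi_c(c)$. Replacing $R_c$ by $\lambda^mR_c(y/\lambda)$ multiplies its critical values by $\lambda^m$. So we may assume that $R_c+\varphi_c(c)-\psi_c(c)$ has simple roots.

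Require that $A|_{L_c}=R_c+\varphi_c(c)$ for $c=0,\infty$. This determines $A$ up to a summand $x_0x_1T$ with $\deg T=m-2$. The only possible critical points on the two lines are the $r$ double roots. Making one of them critical amounts to prescribing the value of $T$ there. Any $r\leq m-1$ points impose independent conditions on forms of degree $m-2$, so we can make all of them critical.

Now add $x_0^2x_1^2(sx_0^{m-4}+s'x_1^{m-4})$ to $A$, with general $s,s'\in\qq$. The $r$ points remain critical. At each of them the quadratic part of $A-\varphi_c$ is non-zero along $L_c$, and the coefficient of the square of the transversal coordinate is general. So they are ordinary. Off the two lines the coefficient of $s$ vanishes nowhere. Apply Bertini's theorem there, on the pull-back of $\oo(1)$ to $H$ and on the lines $h=0$. It shows that there are no further critical points, and Lemma \ref{crit} applies.
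\end{proof}

\subsection{Curves on a quadric}

\begin{lem}\label{Qsmall}
If $d\geq3$ and $g\leq g_m$, then $V_{d,g}(\qq)\neq\varnothing$.
\end{lem}

\begin{proof}
Let $a$ be least with $g_a\geq g$, and put $b=d-a$ and $r=g_a-g$. We first find a geometrically integral curve $C\subset\pp^1\times\pp^1$ over $\qq$ of bidegree $(b,a)$ with exactly $r$ nodes. If $a=1$, take the graph of $x\mapsto x^b$.

If $a\geq2$, then $r\leq b-a$ by \eqref{ranges}. Choose coprime binary forms $P(x),Q(x)$ of degree $b$ with $r$ double roots in total. Choose coprime binary forms $U(y),V(y)$ of degree $a$ with one double root each. Let all other roots be simple, and let $C$ be the curve $PU=\lambda QV$ for a general $\lambda\in\qq$.

By Bertini's theorem, $C$ can be singular only where $P=V=0$ or $Q=U=0$. Such a point is singular exactly when both roots are double, and it is then a node. So there are $r$ nodes. The curve contains no fiber $x=\mathrm{const}$. Two complementary parts of $C$ would therefore meet in at least $b>r$ points, so $C$ is geometrically irreducible.

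The Segre embedding makes $C$ a non-planar curve of degree $d$ in $\pp^3$. In characteristic zero its tangents, multisecants and secants with coplanar tangents sweep out at most a surface (cf.\ \cite[\S IV.3]{Hart}). So do the tangent planes at the nodes and the cones over $C$ with vertices at the nodes. Projection from a rational point outside these surfaces gives the required curve.
\end{proof}

\begin{thm}\label{Q}
$V_{d,g}(\qq)\neq\varnothing$ for all $d$ and $g$.
\end{thm}

\begin{proof}
Smooth curves exist in every degree. By \eqref{ranges} and Lemmas \ref{Qlarge} and \ref{Qsmall}, it remains to treat $d=4,5$ with $\delta\leq3$ and $d=6,7$ with $\delta\leq8$.

Blow up $\delta$ general rational points, and let $L$ and $E_i$ be the classes of a line and of the exceptional curves. The class $dL-2\sum E_i$ equals $2(2L-\sum E_i)+(d-4)L$ in the first case and $2(3L-\sum E_i)+(d-6)L$ in the second. On this del Pezzo surface it is therefore big and free of base points. A general member over $\qq$ is smooth, geometrically irreducible and transversal to every $E_i$. Its image in $\pp^2$ lies in $V_{d,g}(\qq)$.
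\end{proof}

\section{Existence problem over finite fields}

From now on $k=\ff_p$ and $\sigma$ is the Frobenius automorphism of $\bar k$. The \emph{degree} of a point is the degree of its residue field over $\ff_p$.

\subsection{Points of large degree}

For $\gamma\geq0$ we fix a smooth curve $Y=Y_\gamma\subset\af^2$ of genus $\gamma$. If $\gamma=0$, it is the line $z=0$. Otherwise it is $z^2+z=x^{2\gamma+1}$ for $p=2$, and $z^2=f(x)$ with $f$ squarefree of degree $2\gamma+1$ for odd $p$. Its smooth completion has a single point $\infty$ at infinity, which is rational. The partial derivatives of the equation give a nowhere vanishing vector field $\partial$ on $Y$.

Let $L(n)$ be the space of regular functions on $Y$ with a pole of order at most $n$ at $\infty$. It is spanned by monomials of degree at most $n$, and $n+1-\gamma\leq\dim L(n)\leq n+1$.

\begin{defi}
A tuple $P=(P_1,\dots,P_\kappa)$ of points of $Y$ is \emph{$\mu$-separated} if the $\kappa\mu$ points $\sigma^iP_\nu$, $0\leq i<\mu$, are distinct. For a tuple of functions $t=(t_1,\dots,t_l)$, the \emph{jet} $j_Pt\in\af^{2\kappa l}$ is the list of the values of the $t_i$ and $\partial t_i$ at the $P_\nu$.

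A subset of an affine space over $\bar k$ has \emph{complexity} at most $\Delta$ if it is open in the common zero set of some polynomials of degree at most $\Delta$.
\end{defi}

Let $\deg V$ denote the sum of the degrees of the irreducible components of an affine algebraic set $V$. We use B\'ezout's inequality in the following form \cite[Proposition 2.3]{HS}: the intersection of $V$ with any number of hypersurfaces of degree at most $\Delta$ has degree at most $\Delta^{\dim V}\deg V$.

\begin{lem}\label{sieve}
Let $1\leq\kappa,l\leq3$, $\mu>\gamma$ and $\Delta\geq2$. Let $Z\subset Y^\kappa\times\af^1\times\af^{2\kappa l}$ have complexity at most $\Delta$ and dimension less than $2\kappa l$. Put $T=L(2\kappa\mu-1)^l$. Then the proportion of $t\in T$ such that $(P,y,j_Pt)\in Z$ for some $y$ and some $\mu$-separated $P$ is at most
\[
(\mu\Delta)^{C}\,p^{\,l\gamma-\mu},
\]
where $C$ is an absolute constant.
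\end{lem}

\begin{proof}
For $\xi=(P,y,\eta)\in Z$, let $\Sigma_i$ be the linear system $j_{\sigma^iP}\,t=\sigma^i\eta$ in the unknown $t\in T\otimes\bar k$. A solution of $\Sigma_0$ which lies in $T$ solves every $\Sigma_i$.

If $P$ is $\mu$-separated, the coefficient matrix of $\Sigma_0,\dots,\Sigma_{\mu-1}$ has full column rank, because a non-zero element of $L(2\kappa\mu-1)\otimes\bar k$ cannot have $\kappa\mu$ double zeros. The same holds for $\Sigma_1,\dots,\Sigma_\mu$.

Let $W$ be the set of $\xi\in Z$ such that $P$ is $\mu$-separated and $\Sigma_0,\dots,\Sigma_\mu$ have a common solution $t(\xi)$. Both $t(\xi)$ and $\sigma t(\xi)$ solve $\Sigma_1,\dots,\Sigma_\mu$. Hence they are equal, and $t(\xi)\in T$. By Cramer's rule $\xi\mapsto t(\xi)$ is a morphism on $W$. It has finitely many values, so it is constant on each irreducible component. The number of $t$ to be counted is therefore at most the number of components of $W$.

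Put $\tau=\dim T\leq18\mu$. The set $W$ is open in the subset of $\overline Z$ on which the minors of order $\tau+1$ of the augmented matrix vanish. The entries of this matrix are polynomials in $\xi$ of degree $O(\mu p^\mu)$, so the minors have degree $O(\mu^2p^\mu)$. The ambient affine space has dimension at most $25$, whence $\deg\overline Z\leq\Delta^{25}$. By B\'ezout's inequality, $W$ has at most $(\mu\Delta)^Cp^{\mu(2\kappa l-1)}$ components. Finally, $\#T\geq p^{\,l(2\kappa\mu-\gamma)}$.
\end{proof}

We call $\mu$ the \emph{level}. The coordinate $y$ is auxiliary and is set to $0$ when it is not needed. Our data will be uniformly distributed on an affine space which is stable under translation by a copy of $T$. We apply the lemma to each coset separately and call this \emph{perturbing} by $T$.

Points of smaller degree are treated as in \cite{Po}. Let $K$ be a large number. A point is \emph{small} if its residue field has at most $K$ elements. We prescribe the data at the small points. For the other points we use
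\begin{equation}\label{tail}
\sum_{e:\ p^e>K}e\,p^{-e/3}=O(K^{-1/4}),
\end{equation}
which holds uniformly in $p$.

\begin{defi}
An event is \emph{rare} if its probability is $O(K^{-1/4})+o(1)$. Here the implied constant is absolute, and for fixed $K$ the term $o(1)$ tends to $0$ as $d\to\infty$, uniformly in $p$ and $g$.
\end{defi}

A union of boundedly many rare events is rare. If we choose first $K$ and then $d$ large enough, a rare event has a non-empty complement. Below, ``$d$ large'' never involves $p$ or $g$.

\subsection{Curves of large genus}

\begin{prop}\label{large}
If $d$ is large and $g>g_m-m$, then $V_{d,g}(\ff_p)\neq\varnothing$.
\end{prop}

\begin{proof}
We use the construction of \S\ref{pull}. Take $D$ irreducible if $p$ is odd, and $v$ irreducible if $p=2$. Take $h=1$ if $j=0$, and otherwise take $h$ irreducible and prime to $x_0x_1D$. This is possible because $n+j=m'$ is large.

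\smallskip
\emph{Step 1: the position of the nodes.} Let $P_1$ be the rational point of $H$ over $x=0$ given in \S\ref{pull}. Let $e_0$ be an odd integer with $\sqrt d\leq e_0\leq\sqrt d+2$. The genus of $H$ is less than $d$, and $x_0x_1hD$ vanishes at $O(d)$ points of $H$. By Weil's bound, $H$ has a point $P_2$ of degree $e_0$ at which this form does not vanish. As $e_0$ is odd, $x(P_2)$ also has degree $e_0$.

Write $r=r_1+e_0r_2$ with $0\leq r_1<e_0$. Then $r_2\leq\sqrt d$. For $i=1,2$ choose a monic separable polynomial $B_i(y)$ of degree $r_i$ over the residue field of $P_i$. Let $\Gamma_i$ consist of the points $(x(P_i),y)$ with $B_i(y)=0$ and their conjugates. The set $\Gamma=\Gamma_1\cup\Gamma_2$ has $r$ points, and each of them comes with the sheet $\varphi$ defined by the corresponding conjugate of $P_i$.

We impose the following conditions on the form $A$ of degree $m$. They are defined over $\ff_p$.
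\begin{itemize}
\item $A(0,0,1)=1$.
\item $A\equiv\varphi+(x-x_P)(y-y_P)\pmod{\mm_P^3}$ for $P\in\Gamma$.
\item $A\equiv y-y_P\pmod{\mm_P^2}$ at the other small points $P\neq O$.
\end{itemize}
The points of $\Gamma$ are then ordinary critical points, and the other small points are not critical.

These conditions prescribe $A$ on a finite scheme $W$. Let $\ell_i$ be the minimal polynomial of $x(P_i)$, and lift $B_i$ to $k[x][y]$. The part of $W$ supported on $\Gamma_i$ is contained in $\ell_i^3=B_i^3=0$, so it imposes independent conditions in degree $O(\sqrt d)$. The rest of $W$ has length bounded in terms of $K$. Castelnuovo--Mumford regularity is subadditive on disjoint unions of finite schemes. Hence $I_W$ is $s$-regular for some $s\leq m/2$. In particular, the conditions can be satisfied and $I_W(s)$ is globally generated. Choose $A$ uniformly among the solutions.

\smallskip
\emph{Step 2: points $P\notin W$ of degree $e\leq m/6$.} Choose $G\in H^0(I_W(s))$ with $G(P)\neq0$. Forms of degree $m-s\geq3e$ surject onto $\oo/\mm_P^2$, so the $1$-jet of $A$ at $P$ is uniformly distributed.

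If $h(P)\neq0$, then $P$ is critical with probability at most $2p^{-3e}$, and there are $O(p^{2e})$ such points. If $h(P)=0$, the probability is $p^{-2e}$. Since $h$ is irreducible, there are at most $p^e$ such closed points. By \eqref{tail}, a critical point in this range is rare.

\smallskip
\emph{Step 3: points $P\notin W$ of degree greater than $m/6$.} One of the two affine coordinates of $P$, say $\xi$, has degree at least $\sqrt{m/6}$. Let $\xi'$ be the other. Some element $G$ of a fixed basis of $H^0(I_W(s))$ does not vanish at $P$. There are $O(d^2)$ choices of the chart, of $\xi$ and of $G$.

For each choice, perturb $A$ by $G\,(t_1(\xi)+\xi't_2(\xi))$, at level $\mu=\lfloor d^{1/3}\rfloor$. In the five-dimensional space of pairs (point, $1$-jet of $A$), the critical pairs of either type form a set of dimension at most $2$ and complexity $O(d)$. For type (1), the equations say that the equation of $X$ has zero $1$-jet.

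Where $G\neq0$, the four coordinates of the jet of $(t_1,t_2)$ map onto the $1$-jets of $A$ with one-dimensional fibers. So Lemma \ref{sieve} applies with $\gamma=0$, $\kappa=1$, $l=2$ and $\dim Z\leq3$. The total probability is at most $d^{O(1)}p^{-\mu}=o(1)$.

\smallskip
Thus some $A$ satisfies the hypothesis of Lemma \ref{crit}.
\end{proof}

\subsection{Curves of intermediate genus}

Consider a curve $C\subset\pp^1\times\pp^1$ of bidegree $(b,a)$, where $a+b=d$, with equation
\[
F(x,y)=\sum_{i=0}^af_i(x)y^i,\qquad \deg f_i\leq b .
\]
Let $F_1,F_2$ be the partial derivatives of $F$ in its first and second arguments. At infinity we use the other affine charts.

\begin{defi}
A point $(x,y)$ with $F(x,y)=F(y,x)=0$ is \emph{bad} if $x=y$ and $F_1(x,x)=F_2(x,x)$, or if $x\neq y$ and
\[
J(x,y):=F_1(x,y)F_1(y,x)-F_2(x,y)F_2(y,x)=0 .
\]
\end{defi}

\begin{lem}\label{sym}
Let $C$ be geometrically integral and nodal, of geometric genus $g$, with no bad points. Then its image under the quotient map $\pi:\pp^1\times\pp^1\to\operatorname{Sym}^2\pp^1=\pp^2$ belongs to $V_{d,g}(k)$.
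\end{lem}

\begin{proof}
The map $\pi(x,y)=(x+y,xy)$ is \'etale off the diagonal. On the diagonal the kernel of $d\pi$ is spanned by $(1,-1)$, in every characteristic. The hypothesis says that on the diagonal $C$ is smooth and not tangent to this kernel, and that off the diagonal $C$ meets its mirror image transversally at smooth points.

So the normalization of $C$ is immersed in $\pp^2$. A fiber with more than one point consists of the two branches of a node of $C$, or of two mirror points. In both cases the tangent lines in $\pp^2$ are distinct. Hence the map is birational onto a nodal curve. Its degree is $a+b$, since $\pi^*\oo(1)=\oo(1,1)$.
\end{proof}

The graphs of the powers of Frobenius give in this way the Ballico--Hefez curves \cite{HoS}.

\begin{prop}\label{middle}
If $d$ is large and $\sqrt d\leq g\leq g_m-m$, then $V_{d,g}(\ff_p)\neq\varnothing$.
\end{prop}

\begin{proof}
Let $a$ be least with $g_a\geq g+\sqrt d$, so that $2\leq a\leq m$. Put $b=d-a$ and $r=g_a-g\geq\sqrt d$. If $a=2$, then $r=b-1-g$. If $a\geq3$, then $r<b+\sqrt d$ by \eqref{ranges}.

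\smallskip
\emph{Step 1: the linear system.} Write $r=r_0+r_1+r_\infty$ with $|r_0-r_\infty|\leq1$, where $r_1=0$ if $a=2$ and $r_1=\lfloor r/5\rfloor$ otherwise. Each non-zero $r_c$ is at least $\sqrt d/6$.

Let $\Phi_0(y)$ be monic irreducible of degree $a$. Let $\Phi_1(y)$ be the product of $y$ and a monic irreducible polynomial of degree $a-1$ other than $y$. For $c=0,1,\infty$ choose distinct monic irreducible polynomials $B_c$ of degree $r_c$ which are prime to $\Phi_0\Phi_1$, with $B_1=1$ if $a=2$. Let $\Gamma$ be the set of the $r$ points $(x,c)$ with $B_c(x)=0$.

The curve $C$ is singular along $\Gamma$ exactly when the residues
\begin{equation}\label{res}
\begin{gathered}
f_0\bmod B_0^2,\qquad f_1\bmod B_0,\qquad f_a\bmod B_\infty^2,\qquad f_{a-1}\bmod B_\infty,\\
\textstyle\sum f_i\bmod B_1^2,\qquad \sum if_i\bmod B_1
\end{gathered}
\end{equation}
vanish. These conditions define a subsheaf $\mathcal V\subset\oo_{\pp^1}(b)^{a+1}$ of colength $3r$.

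Put $b_0=r+1$ if $a=2$, and $b_0=\lfloor4r/5\rfloor+2$ otherwise. In both cases $b-b_0\geq\sqrt d$. By the Chinese remainder theorem, polynomials $f_i$ of degree less than $b_0$ realize arbitrary residues \eqref{res}. Indeed, for $a=2$ the moduli are $B_0^2$, $B_0B_\infty$ and $B_\infty^2$. For $a\geq3$ we adjust the last two residues by means of $f_1$ and $f_2$, the relevant determinant being $1$. The moduli then divide $B_0^2$, $B_0B_1^2$, $B_\infty B_1^2$ and $B_\infty^2$. All these have degree at most $b_0$.

It follows that $H^1(\mathcal V(b_0-1-b))=0$. So $\mathcal V\cong\bigoplus_{i=0}^a\oo(n_i)$ with all $n_i\geq\sqrt d$, and the equations singular along $\Gamma$ are
\[
F=\sum_{i=0}^as_i(x)\,G_i(x,y),\qquad \deg s_i\leq n_i,
\]
where the $G_i$ form a local basis of $\mathcal V$ everywhere. On a fiber disjoint from $\Gamma$, the $G_i$ restrict to a basis of the forms of degree $a$. If $\xi,\eta$ are affine coordinates on the two factors centered at a point of $\Gamma$, another local basis is
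\begin{equation}\label{basis}
\xi^2,\quad \xi\eta,\quad \eta^2,\quad\eta^3,\ \dots,\ \eta^a .
\end{equation}
In particular, the $G_i$ have no common zero outside $\Gamma$.

\smallskip
\emph{Step 2: the probability space.} Let $S\subset\pp^1$ consist of the small points and of $0,1,\infty$. It has at most $2K+3$ points. Require that $F\equiv\Phi_1(y)\pmod{\mm_x^2}$ for $x=1$, and $F\equiv\Phi_0(y)\pmod{\mm_x^2}$ for the other $x\in S$. This prescribes the $1$-jets of the $s_i$ along $S$. Subject to this, choose the $s_i$ independently and uniformly.

At the points of $C$ over $S$ we have $F_1=0$ and $F_2\neq0$. So these points are smooth, and no point of $S\times S$ is bad. By the choice of the $B_c$, the mirror image of $\Gamma$ is disjoint from $C$. Hence neither a bad point nor its mirror image lies in $\Gamma$.

Put $E=\lfloor\sqrt d/10\rfloor$ and $\mu=\lfloor d^{1/3}\rfloor$. At one or two closed points outside $S$ of degree at most $E$, the values of all the $f_i$ and $f_i'$ are independent and uniform. At a point of degree greater than $E$, the values of the $s_i$ are independent, and each is uniform on a set of at least $p^E$ elements.

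Let $M$ be the product of the minimal polynomials of the finite closed points of $S$. We may perturb $F$ by $M^2tG$, where $t(x)$ has degree less than $4E$ and $G$ is one of the $G_i$ or a sum of two of them. Given two points outside $\Gamma$ with finite first coordinate, some such $G$ vanishes at neither. We apply Lemma \ref{sieve} with $\gamma=0$, on the open set where the required non-vanishing holds, and sum over the $O(d^2)$ choices of perturbation. The complexity is $O(d)$ unless stated otherwise.

\smallskip
\emph{Step 3: singular points.} Consider first a fiber through a point of $\Gamma$. Its base point has degree greater than $E$. Let $\alpha,\beta,c_2,\dots,c_a$ be the values there of the coefficients of $F$ in the basis \eqref{basis}. They are obtained from the values of the $s_i$ by an invertible linear map. Suppose that $c_2(\beta^2-4\alpha c_2)\neq0$ and that the binary form $c_2+\dots+c_a\eta^{a-2}$ has no multiple root. Then the point of $\Gamma$ is a node, and it is the only singular point on the fiber. Failure implies the vanishing of a non-zero polynomial of degree $O(d)$. By the Schwartz--Zippel lemma it has probability $O(dp^{-E})$.

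Next let $x\notin S$ have degree $e\leq E$, and put $Q=p^e$. The forms $F(x,\cdot)$ and $F_1(x,\cdot)$ are independent and uniform over $\ff_Q$. If there is a singular point over $x$, then either $F(x,\cdot)=0$, or some irreducible form of degree $i\leq a/2$ divides $F(x,\cdot)$ twice and also divides $F_1(x,\cdot)$. The probability is at most
\[
Q^{-3}+\sum_{i\geq1}(Q^i+1)Q^{-3i}=O(Q^{-2}),
\]
and we can sum over $x$ by \eqref{tail}.

On the remaining fibers, at every point some pair $G_i,G_{i'}$ has non-zero Wronskian with respect to $y$. Perturb by $M^2(t_1G_i+t_2G_{i'})$. The equations $F=F_1=F_2=0$ impose three independent conditions on the four jet coordinates. So $\dim Z\leq3$, and Lemma \ref{sieve} applies at level $E$.

Thus, outside a rare event, $C$ has nodes along $\Gamma$, has no other singular points, and contains no fiber $x=\mathrm{const}$. In that case $C$ is irreducible over $\ff_p$, because $\Phi_0$ is. It is geometrically irreducible, because it has the smooth rational point $(1,0)$. Its geometric genus is $g_a-r=g$. In what follows we need only count curves with these properties.

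\smallskip
\emph{Step 4: bad points on the diagonal.} If $x\notin S$ has degree $e\leq E$, then $(x,x)$ is bad with probability $p^{-2e}$. For larger degree, perturb by $M^2tG$ with $G(x,x)\neq0$. The two equations determine $t(x)$ and $t'(x)$. So $\dim Z\leq1$, and Lemma \ref{sieve} applies at level $E$. Bad points on the diagonal are therefore rare.

\smallskip
\emph{Step 5: bad points off the diagonal, of moderate degree.} Let $x\neq y$ have degrees $e$ and $e'$, both at most $E$. Up to interchanging $x$ and $y$ there are three cases.

(a) $x\in S$ and $y\notin S$. Then $y$ is a root of $\Phi_0\Phi_1$, and $x$ is a multiple root of $F(y,\cdot)$. Up to conjugation there are $O(K)$ such pairs. Each is bad with probability at most $p^{-2e'}<K^{-2}$.

(b) $x,y\notin S$ are not conjugate, and $e\leq e'$. The equation $F(x,y)=0$ has probability at most $p^{-e}$. Fix the jets of the $f_i$ at $x$. As $(x,y)$ is a smooth point, the equations $F(y,x)=J(x,y)=0$ are two independent linear conditions on the jets at $y$. They hold with probability at most $p^{-2e'}$. There are at most $p^{e+e'}$ pairs, so the contribution of a given $e'$ is at most $e'p^{-e'}$.

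(c) $x\notin S$ and $y=\sigma^ix$ with $0<i<e$. Put $y'=\sigma^{-i}x$, so that $F(y,x)=\sigma^iF(x,y')$. If $y'\neq y$, both values vanish with probability $p^{-2e}$. If $y'=y$, then $i=e/2$ and
\[
J(x,y)=F_1(x,y)^{1+p^{e/2}}-F_2(x,y)^{1+p^{e/2}} .
\]
Here $F_1(x,y)$ is uniform and independent of $F(x,\cdot)$, so the point is bad with probability at most $2p^{-3e/2}$. The contribution of a given $e$ is $O(ep^{-e/2})$.

By \eqref{tail}, all three cases are rare.

\smallskip
\emph{Step 6: bad points off the diagonal, of large degree.} Now let $e\leq e'$ and $e'>E$. Again there are three cases.

(a) $e\leq\mu$. This includes all $x\in S$, and there are $O(p^\mu)$ choices of $x$. Condition on the values of the $s_i$ at $x$. This fixes the non-zero form $F(x,\cdot)$ and leaves at most $a$ choices of $y$. The values $s_i(y)$ are still independent and uniform on sets of at least $p^E$ elements, and some $G_i(y,x)$ is non-zero. So $F(y,x)=0$ has probability at most $p^{-E}$. The total is $O(dp^{\mu-E})$.

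In the other two cases $x,y\notin S$, and we perturb by $M^2tG$ with $G(x,y)G(y,x)\neq0$.

(b) After interchanging $x$ and $y$ if necessary, $y=x^{p^i}$ with $0<i<\mu$. The jet of $t$ at $y$ is then the $p^i$-th power of its jet at $x$. The equation $F(x,y)=0$ determines $t(x)$, and $J=0$ becomes an equation of degree exactly $1+p^i$ in $t'(x)$. We obtain a set $Z$ of dimension at most $1$ and complexity $O(dp^\mu)$. Lemma \ref{sieve}, with $\kappa=l=1$ and level $E$, gives the bound $d^{O(1)}p^{C\mu-E}=o(1)$.

(c) The pair $(x,y)$ is $\mu$-separated. The equations $F(x,y)=F(y,x)=0$ determine $t(x)$ and $t(y)$. In $J$ the product $t'(x)t'(y)$ has a non-zero coefficient. So $\dim Z\leq3$. Lemma \ref{sieve}, with $\kappa=2$, $l=1$ and level $\mu$, gives the bound $d^{O(1)}p^{-\mu}=o(1)$.

\smallskip
Thus some $C$ satisfies the hypotheses of Lemma \ref{sym}.
\end{proof}

\subsection{Curves of small genus}

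\begin{prop}\label{small}
If $d$ is large and $g<\sqrt d$, then $V_{d,g}(\ff_p)\neq\varnothing$.
\end{prop}

\begin{proof}
Let $Y=Y_g$. We map its smooth completion to $\pp^2$ by a triple $s\in L(d)^3$. Note that $Y$ has at most $2p^e$ points of degree $e$.

Let $S$ consist of $\infty$ and the small points of $Y$. At the small points, require $s$ to have the same $1$-jet as $(1,x,z)$. At $\infty$, require $\tau^ds\equiv(0,\tau,1)\pmod{\tau^2}$, where $\tau$ is a local parameter. Then $s$ is injective and immersive on $S$. Choose $s$ uniformly subject to these conditions.

Put $E=\lfloor d/9\rfloor$ and $\mu=\lceil4\sqrt d\,\rceil$. By Riemann--Roch, the $1$-jets of $s$ at up to three closed points outside $S$ of degree at most $E$ are independent and uniform. The set $S$ is invariant under the hyperelliptic involution. Hence there is a polynomial $M(x)$ of degree $O(K)$ whose zeros on $Y$ are exactly the small points. We perturb $s$ by $M^2t$ and apply Lemma \ref{sieve} with $\gamma=g$, $l=3$ and complexity $O(d)$. Each of the following events is rare.

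\smallskip
(a) \emph{The matrix $(s,\partial s)$ has rank less than $2$ at some point outside $S$.} At a point of degree $e\leq E$ this has probability $O(p^{-2e})$. For larger degree use the lemma with $\kappa=1$, level $E$ and $\dim Z=5$. From now on we consider only those $s$ for which (a) fails. They define immersions.

(b) \emph{A point $R\in\pp^2$ of degree at least $\mu$ has three preimages, or two preimages with the same tangent line.} These preimages form a $\mu$-separated tuple, because the points $\sigma^iR$, $0\leq i<\mu$, are distinct. For three points, $\dim Z=3+18-4<18$. For two points, $\dim Z=2+12-3<12$. The probability is at most $d^{O(1)}p^{3g-\mu}=o(1)$.

(c) \emph{A point $R$ of degree less than $\mu$ has a preimage of degree greater than $E$.} There are $O(p^{2\mu})$ choices of $R$. For each of them use the lemma with $\kappa=1$, level $E$ and $\dim Z=5$. The total is at most $d^{O(1)}p^{2\mu+3g-E}=o(1)$.

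(d) \emph{A point outside $S$ of degree $e\leq E$ maps to a point of degree at most $e/3$, or into $s(S)$.} A given image has probability at most $p^{-2e}$. There are $O(p^{2e/3})$ images of the first kind. An image of the second kind is $s(\infty)$ or a point of $Y\subset\af^2$ whose degree properly divides $e$, so there are $O(p^{e/2})$ of these. The contribution of a given $e$ is $O(p^{-e/3})$.

(e) \emph{None of the above occurs, but some point $R$ has three preimages, or two preimages with the same tangent line.} Let $e$ be the degree of $R$. Its preimages lie outside $S$ and have degree at most $E$, and this degree is $e$ or $2e$. In particular $p^{2e}>K$. The orbits of $\sigma^e$ on the fiber have one or two elements, and distinct orbits belong to distinct closed points.

If the fiber has at least three points, it contains a $\sigma^e$-stable set of $i\in\{3,4\}$ points made of at most three orbits. There are $O(p^{2e})$ choices of $R$ and $O(p^{ie})$ choices of the set. Each has probability at most $p^{-2ie}$, which gives $O(p^{-e})$ in total.

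For a fiber of two points the same count gives $O(1)$, and the equality of the tangents has conditional probability $O(p^{-e})$. If both points have degree $e$, this is because the tangents are independent and uniform. If the points are conjugate, equality means that a uniformly chosen line through $R$ over $\ff_{p^{2e}}$ is defined over $\ff_{p^e}$. The sum over $e$ is $O(K^{-1/2})$.

\smallskip
So some $s$ is an immersion whose fibers have at most two points, with distinct tangents. It is birational onto a nodal curve of degree $d$ and geometric genus $g$.
\end{proof}

\subsection{Existence problem over arbitrary fields}

\begin{proof}[Proof of Theorem \ref{finite}]
Propositions \ref{large}, \ref{middle} and \ref{small} cover all values of $g$. In each of them the lower bound on $d$ is independent of $p$ and $g$.
\end{proof}

\begin{proof}[Proof of Theorem 1]
It suffices to treat prime fields. Theorem \ref{Q} covers $\qq$, and Theorem \ref{finite} covers $d\geq d_0$.

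For each of the finitely many pairs $(d,g)$ with $d<d_0$, choose a curve in $V_{d,g}(\qq)$. Being geometrically integral with exactly $\delta$ nodes and no other singularities is a constructible condition on the fibers of a family. Hence the reduction of this curve lies in $V_{d,g}(\ff_p)$ for all but finitely many $p$. Take $N$ larger than $d_0$ and than all the excluded primes. This also proves the Corollary.
\end{proof}

\end{document}
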